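\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\GG}{\mathcal G}
\newcommand{\YY}{\mathcal Y}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Globally generated divisors on blown-up projective spaces]{Globally generated divisors on blown-up projective spaces: the sharp bound}
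\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D=dH-\sum m_iE_i$ be a divisor on the blow-up of $\PP^n$ at any number of very general points. Dumitrescu and Postinghel studied the global generation of the strict transforms of $D$ when $\sum m_i<nd+n$. We treat the range $\sum m_i\le (n+1)d-2$. There, every nef strict transform is globally generated, and this bound is optimal in every dimension.

When $D$ is Cremona reduced, we resolve $|D|$ by blowing up joins of linear spaces and secant varieties of rational normal curves. For $n+3$ points the construction applies to every complete linear system without fixed components.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section*{Introduction}

The subject of this paper is the base locus of a linear system of hypersurfaces of $\PP^n$ with assigned multiplicities at general points.

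Let $X$ be the blow-up of $\PP^n$ at $s$ general points and let $D=dH-\sum m_iE_i$. Blowing up the linear spaces of dimension at most $r$ that are spanned by the points and lie in $\Bs|D|$, one obtains a strict transform $D_{(r)}$. The main theorem of Dumitrescu and Postinghel \cite[Theorem 2.1]{DP} is a criterion for $D_{(r)}$ to be globally generated, under the hypothesis
$$\sum m_i\le nd+b_0,$$
where $b_0\le n-1$ is an explicit integer. For $n+3$ points they also blow up joins of linear spaces and secant varieties of a rational normal curve. They obtain base point freeness under a hypothesis which forces these joins to have dimension less than $(n-1)/2$, see \cite[Section 6]{DP}.

We work with an arbitrary number of points in the range
\begin{equation}\label{range}
\sum m_i\le (n+1)d-2,
\end{equation}
which contains the previous one as soon as $d>n$. For very general points we prove the following.
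\begin{itemize}
\item For $r\le n-2$, the divisor $D_{(r)}$ is globally generated if and only if it is nef. For Cremona reduced $D$ this amounts to two explicit sets of inequalities (Theorem \ref{gg}).
\item If $D$ is Cremona reduced, the blow-up of the joins in $\Bs|D|$, by increasing dimension, is a log resolution, and the strict transform of $|D|$ is base point free. For $n+3$ points this holds whenever $|D|$ has no fixed components (Theorem \ref{resolution}).
\item If $D$ is movable, one blow-up resolves $|D|$ and all its multiples, and $\Bs|D|$ is the stable base locus (Theorem \ref{zariski}).
\end{itemize}
In every dimension, these statements fail for some divisors with $\sum m_i=(n+1)d-1$ (Example \ref{sharp}). For a movable divisor outside the cases of Theorem \ref{resolution}, we describe the centres of a resolution only after Cremona reduction.

For $n=2$, base point freeness in the range \eqref{range} is due to Harbourne \cite{Ha}. De Volder and Laface determined the base loci for at most eight points of $\PP^3$ \cite{DL}, and computed dimensions for more points by restricting to a quadric \cite{DL2}. For eight points of $\PP^4$, Casagrande, Codogni and Fanelli proved that the bianticanonical system of the Fano model is free \cite{CCF}; this divisor lies on the boundary of \eqref{range}. The half-space $\sum m_i\le(n+1)d$ is discussed in \cite{BDPS}. For $s\le n+4$ its Mori chambers have been described by means of rank two bundles, by Bauer and Mukai \cite{Bau,Mu}, in \cite{CCF}, and by Araujo, Castravet, Kaur and Martinelli \cite{ACKM}. Mori chambers govern the sufficiently divisible multiples of $D$, whereas we are concerned with $|D|$ itself.

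From those works we borrow the idea of regarding $\PP^n$ as a space of extensions. We specialize the points to a rational normal scroll, and attach to each point of $\PP^n$ a rank two bundle on the blown-up scroll. The joins are the loci of unstable bundles, and we remove them by elementary modifications, as Bertram \cite{Ber} and Thaddeus \cite{Th} do on curves. The key step shows that, under \eqref{range}, a semistable bundle stays semistable on a general curve of $|D|$, with no need to pass to a multiple. A theorem of Raynaud then yields enough determinantal hypersurfaces, and these deform when the points leave the scroll.

The plan is the following. Part \ref{part1} contains the notation (Section \ref{notation}), the main statements (Section \ref{gg section}), and applications to log canonical pairs and to vanishing (Section \ref{applications}). Part \ref{part2} proves Theorem \ref{resolution}. We study the scroll in Section \ref{scroll}, construct the resolution in Section \ref{construction}, produce sections in Section \ref{sections}, and pass to general points in Section \ref{deformation}.

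\part{Positivity of strict transforms}\label{part1}

\section{Notation and known results}\label{notation}

We work over $\mathbb C$, with $n\ge3$. Let $X$ be the blow-up of $\PP^n$ at $p_1,\dots,p_s$, with hyperplane class $H$ and exceptional divisors $E_i$. We write
$$D=dH-\sum_{i=1}^sm_iE_i,\qquad e(D)=(n+1)d-\sum_{i=1}^sm_i,$$
so that \eqref{range} reads $e(D)\ge2$. We allow $m_i=0$, and may therefore assume that $s\ge n+3$. The word \emph{general} refers to a dense Zariski open set of configurations, which may depend on $D$.

\begin{notation}
For a set $B$ of $n+1$ indices, put $\alpha_B=H-\sum_{i\in B}E_i$. If the points are very general, the standard Cremona transformation centred at $B$ is an isomorphism in codimension one from $X$ to another blow-up at very general points. It acts by
\begin{equation}\label{cremona}
D\longmapsto D+\Big((n-1)d-\sum_{i\in B}m_i\Big)\alpha_B
\end{equation}
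and preserves $e(D)$. We call $D$ \emph{Cremona reduced} if $0\le m_i\le d$ for all $i$ and $\sum_{i\in B}m_i\le(n-1)d$ for all $B$. We call $D$ \emph{admissible} if $e(D)\ge2$ and some sequence of transformations \eqref{cremona} takes $D$ to a Cremona reduced class.
\end{notation}

\begin{lemma}\label{movable}
For very general points, every divisor $D$ in the closed movable cone with $e(D)\ge2$ is admissible.
\end{lemma}

\begin{proof}
The hypotheses are preserved by \eqref{cremona}, and they imply $0\le m_i\le d$ and $d>0$. As long as $D$ is not Cremona reduced, some transformation lowers $d$.
\end{proof}

\begin{notation}\label{joins}
Let $L_I$ be the span of the points $p_i$, $i\in I$. For a set $\Sigma$ of $n+3$ indices, let $R_\Sigma$ be the rational normal curve through the corresponding points, and let $\sigma_t(R_\Sigma)$ be its $t$-th secant variety, with $\sigma_1(R_\Sigma)=R_\Sigma$. A \emph{join} $J$ is either a space $L_I$, in which case we set $t=0$, or the join of $L_I$ and $\sigma_t(R_\Sigma)$, with $t\ge1$ and $I\subset\Sigma$. We require $0\le|I|+2t-1\le n-1$; this number is $\dim J$. Put
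\begin{equation}\label{kJ}
k_J=k_J(D)=d-\sum_{i\in I}(d-m_i)-t\Big((n+1)d-\sum_{i\in\Sigma}m_i\Big).
\end{equation}
In particular $k_J=m_i$ for $J=\{p_i\}$.
\end{notation}

\begin{lemma}[{\cite{BDP1}, \cite[Lemma 4.1]{BDP3}}]\label{base locus lemma}
For general points, every hypersurface of degree $d$ with multiplicity at least $m_i$ at each $p_i$ has multiplicity at least $k_J$ along $J$.
\end{lemma}

\begin{notation}
Let $\tilde X\to X$ be the iterated blow-up of the strict transforms of the joins with $k_J>0$ and $\dim J\ge1$, by increasing dimension. Let $E_J$ be the exceptional divisors and, omitting pull-backs from the notation, put
$$\tilde D=D-\sum k_JE_J.$$
Using only the linear joins of dimension at most $r$, we obtain in the same way a variety $X_{(r)}$ and the divisor $D_{(r)}$ of \cite{DP}.
\end{notation}

We shall use the following two theorems.

\begin{theorem}[{\cite[Theorem III.1(a)]{Ha}}]\label{harbourne}
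Let $T$ be a smooth projective rational surface with $|-K_T|\neq\emptyset$, and let $L$ be a nef divisor with $-K_T\cdot L\ge2$. Then $h^1(L)=0$ and $|L|$ is base point free.
\end{theorem}

\begin{theorem}[{\cite[Corollaire 1.7.4]{Ra}}]\label{raynaud}
Let $V$ be a semistable bundle of rank two and degree zero on a smooth projective curve of genus $g$. Then $H^0(V\otimes\xi)=0$ for a general line bundle $\xi$ of degree $g-1$.
\end{theorem}

For $g\le1$ the last statement also follows from the classification of vector bundles.

\section{Globally generated divisors on $X_{(r)}$ and $\tilde X$}\label{gg section}

The explicit results of this section apply to admissible divisors satisfying one of the conditions
\begin{equation}\label{cases}
\text{(a) $D$ is Cremona reduced},\qquad
\text{(b) } s=n+3,\qquad
\text{(c) } \sum m_i\le nd.
\end{equation}

\begin{theorem}\label{gg}
Assume that the points are very general. Let $D$ be an effective divisor with all $m_i\ge0$ and $\sum m_i\le(n+1)d-2$, and let $0\le r\le n-2$.
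\begin{enumerate}
\item The divisor $D_{(r)}$ is globally generated if and only if it is nef.
\item If $D$ is admissible and satisfies one of the conditions \eqref{cases}, then $D_{(r)}$ is globally generated if and only if
\begin{equation}\label{criterion}
\sum_{i\in I}m_i\le(r+1)d\ \text{ for }|I|=r+2,\qquad
\sum_{i\in\Sigma}m_i\le nd\ \text{ for }|\Sigma|=n+3.
\end{equation}
\end{enumerate}
\end{theorem}

We derive it from the next theorem, whose proof occupies Part \ref{part2}.

\begin{theorem}\label{resolution}
Let $D$ be an admissible divisor satisfying one of the conditions \eqref{cases}, and assume that the points are general.
\begin{enumerate}
\item The joins with $k_J>0$ have dimension at most $n-2$. At each step of $\tilde X\to X$ the centres are smooth and pairwise disjoint, and $\sum E_i+\sum E_J$ has simple normal crossings.
\item The linear system $|\tilde D|$ is base point free.
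\end{enumerate}
Hence $\Bs|D|$ is the union of the strict transforms of the joins with $k_J>0$ and $\dim J\ge1$, and $\tilde X\to X$ is a log resolution of the general member of $|D|$.
\end{theorem}

\begin{remark}\label{n+3}
If $s=n+3$, the Cox ring of $X$ is generated by the equations of rigid divisors with $e=1$ \cite{CT}. So every non-zero effective $D$ such that $|D|$ has no fixed components satisfies $e(D)\ge2$. By Lemma \ref{movable}, Theorem \ref{resolution} applies to it.
\end{remark}

\begin{example}\label{sharp}
The bound \eqref{range} is optimal for every $n$. For $j\ge1$, the divisor
$$D=3jH-3j\sum_{i=1}^{n-2}E_i-j\sum_{i=n-1}^{n+6}E_i-(j-1)E_{n+7}$$
is Cremona reduced, has $e(D)=1$, and satisfies \eqref{criterion} for $r=n-2$. Thus $\tilde D=D_{(n-2)}$, and this divisor is nef by Theorem \ref{resolution} applied to $2D$. The members of $|D|$ are the cones over the plane curves of degree $3j$ with multiplicities $j,\dots,j,j-1$ at nine general points. This plane system has degree one on the cubic through the nine points, so it has a further base point. The cone over that point lies in $\Bs|D|$ and is not contained in a centre of $\tilde X\to X$. Hence $\tilde D$ is not globally generated.
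\end{example}

\begin{remark}
The quadrics through seven general points of $\PP^3$ also have $e=1$, and they have an eighth base point. They satisfy the hypotheses of \cite[Theorem 2.1]{DP} as stated in the arXiv version, with $b_0=1$, so that statement needs a correction in low degree. Our proofs do not use it.
\end{remark}

Before proving Theorem \ref{gg}, we draw from Theorem \ref{resolution} a consequence that is invariant under Cremona transformations.

\begin{theorem}\label{zariski}
Assume that the points are very general, and let $D$ be a divisor in the closed movable cone with $\sum m_i\le(n+1)d-2$. Then $|D|$ is non-empty and has no fixed components. Let $\phi:Z\to X$ be a resolution of $|D|$, with $Z$ smooth, and let $N$ be the fixed part of $|\phi^*D|$.
\begin{enumerate}
\item If $N'\ge0$ is a $\QQ$-divisor and $\phi^*D-N'$ is nef, then $N'\ge N$.
\item For every $k\ge1$, the fixed part of $|k\phi^*D|$ is $kN$. In particular $\Bs|kD|=\Bs|D|$ as sets.
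\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{movable}, an isomorphism in codimension one $X\dashrightarrow X'$ takes $D$ to a Cremona reduced divisor $D'$. Theorem \ref{resolution} gives the first assertion.

In (1) we may replace $Z$ by a higher model, and so assume that there is a morphism $\phi':Z\to X'$. Write $\phi'^*D'=\phi^*D-\Xi$, with $\Xi$ exceptional. The fixed part of $|\phi'^*D'|$ is $N-\Xi$, and $N'-\Xi\ge0$ by the negativity lemma \cite[Lemma 3.39]{KM}. We may therefore assume that $D$ is Cremona reduced and that $Z$ dominates $\tilde X$. Then $N$ is the pull-back of $\sum k_JE_J$.

For rational $\epsilon>0$, the divisor $\phi^*(D+\epsilon H)-N'$ is nef and big. It is thus $\QQ$-linearly equivalent to an effective divisor with coefficients less than $\epsilon$ \cite[Proposition 2.61]{KM}. Add $N'$ to it and apply Lemma \ref{base locus lemma} to a multiple of $D+\epsilon H$. This gives
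$$\operatorname{ord}_{E_J}N'+\epsilon\ge k_J(D+\epsilon H).$$
Letting $\epsilon\to0$, we see that $N'-N$ has effective push-forward to $\tilde X$. The negativity lemma over $\tilde X$ yields $N'\ge N$.

For (2), pass to a model that also resolves $|kD|$, with fixed part $N_k$. Then $N_k\le kN$, and (1) applies to $N'=N_k/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gg}]
(1) A globally generated divisor is nef. Conversely, if $D_{(r)}$ is nef, its push-forward $D$ lies in the closed movable cone. Take $Z$ as in Theorem \ref{zariski}, dominating $X_{(r)}$, and let $N'$ be the pull-back of the exceptional divisor $D-D_{(r)}$. We have $N'\le N$ by Lemma \ref{base locus lemma}, and $N'\ge N$ by Theorem \ref{zariski}. So the pull-back of $D_{(r)}$ is globally generated, and hence so is $D_{(r)}$.

(2) Assume \eqref{criterion}. Since $m_i\le d$, formula \eqref{kJ} shows that every join with $k_J>0$ is linear of dimension at most $r$. Thus $D_{(r)}=\tilde D$, and Theorem \ref{resolution} applies. If \eqref{criterion} fails, then the strict transform of $L_I$ or of $R_\Sigma$ lies in $\Bs|D_{(r)}|$, by Lemma \ref{base locus lemma}.
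\end{proof}

\section{Log canonical pairs and vanishing cohomology}\label{applications}

In this section the points are very general and $D$ is as in Theorem \ref{resolution}. Sufficient conditions for $(X,\epsilon D)$ to be log canonical are given in \cite[Sections 3 and 6]{DP}. We obtain an exact criterion.

\begin{corollary}
Let $\Delta\in|D|$ be general and let $\epsilon>0$ be rational.
\begin{enumerate}
\item The pair $(X,\epsilon\Delta)$ is log canonical if and only if $\epsilon\le1$ and $\epsilon k_J\le n-\dim J$ for all joins of positive dimension.
\item If $K_X+\epsilon\Delta$ is nef, then it is semi-ample.
\end{enumerate}
\end{corollary}

\begin{proof}
On the log resolution $\tilde X$ the discrepancy of $E_J$ is $n-\dim J-1-\epsilon k_J$, which gives (1). For (2), note that $e(K_X)=(n-1)s-(n+1)^2$. If this number is negative, $X$ is a Mori dream space \cite{CT}. Otherwise Theorem \ref{gg}(1), with $r=0$, applies to a multiple of $K_X+\epsilon\Delta$, which is effective by Theorem \ref{zariski}.
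\end{proof}

\begin{corollary}\label{vanishing}
If $(n-1)s<(n+1)^2$, for instance if $s=n+3$, then $H^i(\tilde X,\tilde D)=0$ for all $i\ge1$.
\end{corollary}

\begin{proof}
The variety $X$ is log Fano \cite{AM}. So $D$ becomes a semi-ample divisor $D'$ on a small $\QQ$-factorial modification $X'$, which is again log Fano. By Theorem \ref{zariski}(2), $D'$ and $\tilde D$ have the same pull-back to a common resolution. The morphism defined by $|\tilde D|$ therefore factors through $X'$, and $D'$ is Cartier. Since $X'$ has rational singularities, $H^i(\tilde X,\tilde D)=H^i(X',D')$. This group is zero by Kawamata--Viehweg vanishing.
\end{proof}

In view of Remark \ref{n+3}, Corollary \ref{vanishing} answers the vanishing question of \cite[Section 5.3]{DP} for all systems without fixed components. It also gives $\chi(\tilde D)=h^0(D)$, and for $s=n+3$ this number is computed in \cite{LPS}.

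\part{Resolving the base locus}\label{part2}

From now on $D$ is as in Theorem \ref{resolution}.

\section{Divisors on a blown-up scroll}\label{scroll}

\begin{notation}
Let $S\subset\PP^n$ be the smooth rational normal surface scroll isomorphic to $\mathbb F_0$ or $\mathbb F_1$. Let $\pi:S\to\PP^1$ be its ruling, with fibre class $f$. The bundle $\mathcal E=\pi_*\OO_S(H)$ has rank two and degree $n-1$.

In Sections \ref{scroll}--\ref{sections}, the $p_i$ are \emph{general points of $S$}. Let $T$ be the blow-up of $S$ at these points. We keep the letters $H,E_i,\alpha_B,D$ for the restrictions to $T$, and put
$$K=K_T=-2H+(n-3)f+\sum E_i,\qquad\rho=H-(n-1)f.$$
We have $H^2=n-1$, $H\cdot f=\rho\cdot f=1$, and
$$\rho\cdot H=\rho\cdot D=0,\qquad\rho^2=1-n,\qquad K\cdot\rho=n-3,\qquad-K\cdot D=e(D).$$
\end{notation}

\begin{lemma}\label{free on T}
The system $|D|$ on $T$ is base point free. In particular $0\le m_i\le d$ and $d>0$.
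\end{lemma}

\begin{proof}
The map \eqref{cremona} is the reflection in $\alpha_B$. Elementary transformations at $n-1$ points of $B$ exhibit $T$ as a general blow-up of $\PP^1\times\PP^1$, on which $\alpha_B$ is a ruling minus two exceptional classes. Thus $T$ is a general blow-up of $\PP^2$, on which $\alpha_B$ is a line minus three exceptional classes. The reflection is induced by a quadratic transformation, so it preserves the assertion. We may then assume that $D$ is Cremona reduced and $m_1\ge\dots\ge m_s$.

A smooth curve $E\in|-K_S|$ is an elliptic normal curve of degree $n+1$. Choose $o\in E$ with $(n+1)o\sim H|_E$ and $2o\not\sim f|_E$. The hyperplane section of $S$ that cuts out $(n+1)o$ contains no ruling, so it is smooth. Blow up $S$ at $s$ successive infinitely near points of $E$, starting from $o$. The resulting surface is anticanonical, and the classes $\alpha=H-E_1-\dots-E_{n+1}$, $E_i-E_{i+1}$ and $E_s$ are irreducible curves on it. The class $D$ is non-negative on each of them, and
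$$D=d\alpha+\sum_{i<s}c_i(E_i-E_{i+1})+c_sE_s,\qquad c_i=d\min\{i,n+1\}-\sum_{j\le i}m_j\ge0.$$
So $D$ is nef. By Theorem \ref{harbourne} it is base point free with $h^1=0$, and this persists for general points of $S$.
\end{proof}

\begin{notation}
Put $F_i=f-E_i$ and, for $|\Sigma|=n+3$,
$$G_\Sigma=H+2f-\sum_{i\in\Sigma}E_i.$$
Then $G_\Sigma^2=0$, $G_\Sigma\cdot f=1$, and $G_\Sigma\cdot F_i=0$ for $i\in\Sigma$. The class $G_\Sigma-f$ is not effective, because $h^0(S,H+f)=n+3$. So contracting the $E_i$ with $i\notin\Sigma$ and the $F_i$ with $i\in\Sigma$ gives $\PP^1\times\PP^1$, with rulings $f$ and $G_\Sigma$. The curves $F_i$, $i\in\Sigma$, lie in distinct members of the free pencil $|G_\Sigma|$, because no hyperplane contains $n+1$ of the points.

A \emph{join class} is a class
$$C=tG_\Sigma+\sum_{i\in I}F_i-f,$$
with $t\ge0$, and $I\subset\Sigma$ if $t\ge1$. It \emph{belongs to} a set of indices if $C\cdot E_i=0$ for all $i$ outside that set. For any class $C$ on $T$ put
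$$r(C)=C\cdot\rho,\qquad\ell(C)=C^2+C\cdot\rho+1.$$
A join class has $\ell(C)=0$ and $r(C)=|I|+2t-1$. The class $C_J$ with the same data as a join $J$ satisfies $r(C_J)=\dim J$ and $D\cdot C_J=-k_J$.
\end{notation}

\begin{lemma}\label{comparison}
Let $C\ne C'$ be join classes and let $A\in|C'-C|$. Then $r(C)<r(C')$ and $H^1(\OO_A)=H^1(\OO_A(A))=0$. If $C'$ belongs to a set of $n+3$ indices, then so does $C$.
\end{lemma}

\begin{proof}
Let $(I,t)$ and $(I',t')$ be the data of $C$ and $C'$. If $t'=0$, the divisor $C'+f$ is rigid. Then $t=0$, $I\subset I'$ and $A=\sum_{I'\setminus I}F_i$, and the assertions are clear.

Let $t'\ge1$, and let $G=G_\Sigma$ be the pencil that occurs in $C'$. Since $G$ is nef and $(C'+f)\cdot G=0$, we have $(C+f)\cdot G=A\cdot G=0$. Now $F_i\cdot G>0$ for $i\notin\Sigma$, and $G_{\Sigma'}\cdot G>0$ for $\Sigma'\ne\Sigma$. Hence $C$ belongs to $\Sigma$, and for some integer $j$
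$$A\sim jG+\sum_{i\in I'\setminus I}F_i+\sum_{i\in I\setminus I'}(G-F_i).$$
The terms of the two sums are disjoint $(-1)$-curves on which $A$ has degree $-1$. It follows that $j\ge0$, and $r(C')-r(C)=2j+|I\triangle I'|>0$. Moreover $h^1(\OO_A(A))=h^1(A)=h^1(jG)=0$. Finally $h^1(\OO_A)=h^0(K+A)=0$, since $(K+A)\cdot G=-2$.
\end{proof}

\begin{proposition}\label{numerical}
Let $C$ be a class on $T$ with $D\cdot C<0$.
\begin{enumerate}
\item We have $\ell(C)\le h^0(K-C)+h^0(-C-\rho)$.
\item If $C\cdot f\ge0$, then $\ell(C)\le0$.
\item If $C\cdot f\ge0$ and $\ell(C)=0$, then $C$ is a join class and $r(C)\le n-2$.
\end{enumerate}
\end{proposition}

We call the classes in (3) \emph{critical}. They are $-f$ and the classes $C_J$ with $k_J>0$.

\begin{proof}
Riemann--Roch gives $\ell(C)=\chi(C)+\chi(-C-\rho)$. The classes $C$ and $K+C+\rho$ are negative on the nef divisor $D$, so they are not effective. Serre duality now gives (1). If $C\cdot f\ge0$, then $K-C$ and $-C-\rho$ are negative on $f$. Hence
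\begin{equation}\label{chi}
\chi(C)\le0,\qquad\chi(-C-\rho)\le0,
\end{equation}
which proves (2).

In (3), both numbers in \eqref{chi} vanish. Write $C=tH+rf-\sum\mu_iE_i$, so that $t=C\cdot f$ and $r=r(C)$. Applying \eqref{chi} to $C+\rho$, we get $r-n+2=\chi(C+\rho)\le0$. The equations $\ell(C)=\chi(C)=0$ can be rewritten as
\begin{equation}\label{equations}
\sum\mu_i=(n+1)t+r+1,\qquad\sum(\mu_i-t)(\mu_i-t-1)=(s-n-3)t(t+1).
\end{equation}
If $t=0$, they show that $C$ is a join class. They show the same if $\mu=(\mu_i)$ is supported on a set $\Sigma$ of $n+3$ indices, since then $\mu_i\in\{t,t+1\}$ for $i\in\Sigma$. This settles case (b) of \eqref{cases}.

Let $t\ge1$. By (2) we have $\ell(C-E_i)=-2\mu_i-1\le0$, so $\mu_i\ge0$. Since $0\le m_i\le d$, the following holds for every positive integer $j\le s$:
\begin{equation}\label{greedy}
\text{if $\textstyle\sum m_i\le jd$ and any $j$ of the $\mu_i$ have sum at most $H\cdot C$, then $D\cdot C\ge0$.}
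\end{equation}
For $|I|=n$, the class $W=H-\sum_IE_i$ is effective. By (2), $\ell(C-W)=-2C\cdot W-1\le0$, that is, $C\cdot W\ge0$. In case (c) this contradicts \eqref{greedy} with $j=n$.

In case (a) we use induction on $t$. By \eqref{greedy} with $j=n+1$, some $B$ has $C\cdot\alpha_B<0$. Since $D\cdot\alpha_B\ge0$, part (2) applies to $C'=C-\alpha_B$ and gives $\ell(C')=-2C\cdot\alpha_B-2\le0$. Thus $C\cdot\alpha_B=-1$ and $\ell(C')=0$. By induction $C'$ is a join class. Writing $1_U$ for the indicator function of a set $U$, we obtain
$$\mu=(t-1)1_\Sigma+1_I+1_B,\qquad\sum_{i\notin B}\mu_i=2t,$$
where the second equality follows from $C\cdot\alpha_B=-1$ and \eqref{equations}.

If $t=1$, then $\mu$ is supported on $n+3$ indices and we are done. Let $t\ge2$, and put $u=|\Sigma\setminus B|\ge2$ and $v=|I\setminus B|$, so that $(t-1)u+v=2t$. If $u=2$, then $B\subset\Sigma$ and we are done again. Three triples $(t,u,v)$ remain.

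To exclude them, put $a_i=d-m_i\ge0$. By \eqref{equations}, $D\cdot C=\sum\mu_ia_i-(2t+1)d$. We have $\sum_Ua_i\ge2d$ if $|U|=n+1$, because $D$ is Cremona reduced. We also have $\sum_Ua_i\ge(|U|-n-1)d$ for every $U$, by \eqref{range}. Put $P=\Sigma\cap B$ and $Q=\Sigma\cup B$, so that $|P|=n+3-u$ and $|Q|=n+1+u$.
\begin{itemize}
\item If $(t,u,v)=(2,3,1)$, then $\mu\ge1_Q+1_{P\cup\{i\}}$, with $i\in I\setminus B$. So $\sum\mu_ia_i\ge3d+2d$.
\item If $(t,u,v)=(3,3,0)$, then $\mu\ge1_Q+1_{P\cup\{i\}}+1_{P\cup\{j\}}$, with $i\ne j$ in $\Sigma\setminus B$. So $\sum\mu_ia_i\ge3d+4d$.
\item If $(t,u,v)=(2,4,0)$, split $Q\setminus P$ into three pairs $Q_j$. Then $2\mu\ge1_Q+\sum_j1_{P\cup Q_j}$, and so $2\sum\mu_ia_i\ge4d+6d$.
\end{itemize}
In each case $D\cdot C\ge0$, a contradiction.
\end{proof}

\section{Constructing the resolution}\label{construction}

We consider rank two bundles $V$ on $T$ with $c_1(V)=\rho$ and $c_2(V)=1$. They satisfy $c_2(V(C))=\ell(C)$.

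\begin{notation}
We call $V$ \emph{unstable} if $H^0(V(C))\ne0$ for some $C$ with $D\cdot C<0$, and \emph{semistable} otherwise. Two such sections, for classes $C$ and $C'$, are generically proportional, since $C+C'+\rho$ is not effective. So all of them factor through one saturated subsheaf $\OO(-C)\subset V$. We call this $C$ the \emph{destabilizing class}. It satisfies $\ell(C)\ge0$, and if $\ell(C)=0$ then $\OO(-C)$ is a subbundle, with quotient $\OO(C+\rho)$.

In the latter case, if $V=V_y$ is a member of a family over a smooth variety $Y$, the Kodaira--Spencer map induces
$$\kappa_y:T_yY\longrightarrow\Ext^1(V_y,V_y)\longrightarrow\Ext^1(\OO(-C),\OO(C+\rho))=H^1(2C+\rho).$$
\end{notation}

\begin{lemma}\label{extensions}
Let $C$ be critical and put $\zeta=2C+\rho$. Consider the family of non-split extensions
$$0\to\OO(C+\rho)\to V_x\to\OO(-C)\to0$$
parametrized by the projective space of lines in $H^1(\zeta)$. If $V_x$ is unstable, then its destabilizing class $C'$ is critical, $r(C')>r(C)$, and $\kappa_x$ is surjective.
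\end{lemma}

\begin{proof}
As $C+C'+\rho$ is not effective, the map $\OO(-C')\to\OO(-C)$ is non-zero. Its divisor $A\in|C'-C|$ is non-zero, because the extension does not split. In particular $C'\cdot f\ge0$. Since $\ell(C')\ge0$, Proposition \ref{numerical} shows that $C'$ is critical, and Lemma \ref{comparison} applies to $A$.

Along $A$, the subbundle $\OO(-C')$ maps isomorphically onto $\OO(C+\rho)$. Hence $\OO_A(\zeta+A)\cong\OO_A$, and $\OO_{2A}(\zeta+2A)$ is an extension of $\OO_A(A)$ by $\OO_A$. Its $H^1$ vanishes, so multiplication by the equation of $2A$ is a surjection
$$H^1(\zeta)\to H^1(\zeta+2A).$$
This map induces $\kappa_x$, because $\OO(-C')\to\OO(-C)$ and $\OO(C+\rho)\to\OO(C'+\rho)$ both have divisor $A$.
\end{proof}

\begin{notation}\label{universal}
Take $C=-f$ and put $\eta=\rho-2f$. Since $\mathcal E^\vee\cong\mathcal E(1-n)$, we have
$$H^1(T,\eta)=H^1(S,\eta)=H^1(\PP^1,\mathcal E^\vee(-2))=H^0(S,H)^\vee.$$
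The space of lines in $H^1(\eta)$ is thus the ambient $\PP^n$. If $v\in H^0(S,H)$ defines a smooth hyperplane section $H_v$, the restriction map $H^1(S,\eta)\to H^1(H_v,\eta)\cong\mathbb C$ is induced by $v:\mathcal E^\vee\to\OO$. Therefore
\begin{equation}\label{restriction to hyperplane}
q|_{H_v}=0\iff v(q)=0.
\end{equation}
We denote by $\VV=(V_q)_{q\in\PP^n}$ the universal extension
$$0\to\OO(\rho-f)\boxtimes\OO(1)\to\VV\to\OO(f)\boxtimes\OO\to0$$
on $S\times\PP^n$, and also its pull-back to $T\times\PP^n$.
\end{notation}

\begin{lemma}\label{loci}
If $k_J>0$, then $J=\{q\in\PP^n:H^0(T,V_q(C_J))\ne0\}$.
\end{lemma}

\begin{proof}
For an effective divisor $A$, let $\Lambda_A$ be the kernel of $H^1(\eta)\to H^1(\eta+A)$. If $D\cdot A<2d$, then $H^0(\eta+A)=0$, and so $\Lambda_A\cong H^0(\OO_A(\eta+A))$. This applies to all $A\in|C_J+f|$, and the set in the statement is the union of the spaces $\PP(\Lambda_A)$.

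Each such $A$ is the sum of $\sum_IF_i$ and of $t$ members of $|G_\Sigma|$. If $t\ge1$ we may compute on the blow-up of $S$ at the points of $\Sigma$ alone. There, a member $G$ of the pencil is either a smooth rational curve on which $\eta$ has degree $0$, or the union of two such curves, meeting once, on which $\eta$ has degrees $1$ and $-1$. In both cases $\eta|_G$ has $h^0=1$ and $h^1=0$. The same holds for $(\eta+F_i)|_{F_i}$. Adding these curves one at a time, we find that $H^1(\eta)\to H^1(\eta+A)$ is onto and $\dim\Lambda_A=t+|I|$. Hence the union of the $\PP(\Lambda_A)$ is closed and irreducible. For general $A$ the curves are disjoint, and $\Lambda_A$ is the sum of the corresponding lines $\Lambda_G$ and $\Lambda_{F_i}$. It remains to identify these lines.

The strict transform of a general hyperplane section through $p_i$ is disjoint from $F_i$, so $\Lambda_{F_i}$ restricts to zero on it. By \eqref{restriction to hyperplane}, $\PP(\Lambda_{F_i})=p_i$.

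As $G$ varies in $|G_\Sigma|\cong\PP^1$, the lines $\Lambda_G$ form the kernel of a surjection $\OO^{n+1}\to\OO(1)^n$. They define a map $\PP^1\to\PP^n$ of degree $n$. Its image contains $p_i$ for all $i\in\Sigma$, because $\Lambda_G=\Lambda_{F_i}$ when $G\ge F_i$. So the image is $R_\Sigma$.
\end{proof}

Let $Y_{-1}=\PP^n$, and let $Y_r\to Y_{r-1}$ be the blow-up of the strict transforms of the $r$-dimensional joins with $k_J>0$. The \emph{stratum} of a point $y\in Y_r$ is the intersection of the exceptional divisors containing $y$, or $Y_r$ if there are none. The next construction follows Bertram's method \cite{Ber}.

\begin{proposition}\label{blow-ups}
Each $Y_r$ is smooth, the centres of $Y_r\to Y_{r-1}$ are smooth and disjoint, and the exceptional divisor of $Y_r\to\PP^n$ has simple normal crossings. There is a bundle $\VV_r$ on $T\times Y_r$, equal to $\VV$ away from the exceptional divisors, with the following property.
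\begin{itemize}
\item[$(*_r)$] If $V_y$ is unstable, then its destabilizing class $C$ is critical, $r(C)>r$, and $\kappa_y$ is surjective on the tangent space to the stratum of $y$.
\end{itemize}
\end{proposition}

\begin{proof}
For $r=-1$ this is Lemma \ref{extensions}. Assume the statement for $r$. Let $J$ be a join of dimension $r+1$ with $k_J>0$. Put $C=C_J$ and $\zeta=2C+\rho$, and consider the closed set
$$Z_J=\{y\in Y_r:H^0(V_y(C))\ne0\}.$$
If $y\in Z_J$ has destabilizing class $C_y$, then $C-C_y$ is effective. By $(*_r)$ and Lemma \ref{comparison}, $C_y=C$. In particular the sets $Z_J$ are pairwise disjoint.

For $y\in Z_J$ we have an exact sequence $0\to\OO\to V_y(C)\to\OO(\zeta)\to0$. Here $h^0(\zeta)=h^2(\zeta)=0$, since $D\cdot\zeta<0$ and $f\cdot\zeta>0$. Near $y$, the complex $R\pr_*\VV_r(C)$ is therefore represented by a map
$$\OO_{Y_r}\to H^1(\zeta)\otimes\OO_{Y_r}$$
that vanishes at $y$. Its zero set is $Z_J$. Its differential at $y$ is the cup product of the section with the Kodaira--Spencer class, that is, $\kappa_y$. By $(*_r)$, the zero scheme is smooth and transversal to all strata, and $\kappa_y$ identifies its normal space with $H^1(\zeta)$. No component of $Z_J$ lies in an exceptional divisor, so $Z_J$ is the strict transform of $J$, by Lemma \ref{loci}. This proves the assertions on $Y_{r+1}$.

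The local description also shows that the direct image of $\VV_r(C)|_{T\times Z_J}$ is a line bundle on $Z_J$, compatible with base change. So the destabilizing subbundles form a subbundle over $T\times Z_J$. Let $\mathcal Q_J$ be the pull-back of the quotient to $T\times E_J$, and define a bundle $\VV_{r+1}$ on $T\times Y_{r+1}$ by
\begin{equation}\label{modification}
0\to\VV_{r+1}\to\VV_r\to\bigoplus_{\dim J=r+1}\mathcal Q_J\to0.
\end{equation}

Let $x\in E_J$ be given by a normal vector $w$ at $y\in Z_J$. Take an arc with tangent vector $w$ and parameter $\tau$. In frames adapted to the subbundle, \eqref{modification} changes the transition matrices along the arc as follows:
$$\begin{pmatrix}g_{11}&g_{12}\\ \tau g_{21}&g_{22}\end{pmatrix}\longmapsto\begin{pmatrix}g_{11}&\tau g_{12}\\ g_{21}&g_{22}\end{pmatrix}.$$
The cocycle $g_{21}|_{\tau=0}$ represents $\kappa_y(w)$. So on the fibre of $E_J$ over $y$, the bundle $\VV_{r+1}$ is the family of extensions of Lemma \ref{extensions}. That fibre is contained in the stratum of $x$, and the lemma gives $(*_{r+1})$ at $x$. Away from the new exceptional divisors, $(*_{r+1})$ follows from $(*_r)$.
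\end{proof}

Put $Y=Y_{n-2}$. By Proposition \ref{numerical}(3) and $(*_{n-2})$, the bundle $V_y$ is semistable for every $y\in Y$.

\section{Proof of Theorem \ref{resolution}, points on a scroll}\label{sections}

\subsection{Restricting to a curve of $|D|$}

\begin{proposition}\label{restriction}
Let $V$ be a semistable bundle on $T$ with $c_1=\rho$ and $c_2=1$. Then $V$ is semistable, of degree zero, on every component of a general curve $\Gamma\in|D|$.
\end{proposition}

\begin{proof}
By Lemma \ref{free on T}, $\Gamma$ is smooth. If $D^2=0$, its components are general fibres of a fibration of $T$. A destabilizing subbundle on the generic fibre would extend to a subsheaf destabilizing $V$.

Assume that $D^2>0$. Then $\Gamma$ is connected and $m=\dim|D|\ge2$. The universal curve $\mathcal C\subset T\times|D|$ is a $\PP^{m-1}$-bundle over $T$. Let $h$ be the hyperplane class of $|D|$. Suppose that $V|_\Gamma$ is unstable. The destabilizing subbundle on the generic curve extends to a saturated invertible subsheaf $\OO(-C-bh)$ of the pull-back of $V$ to $\mathcal C$, where $C$ is a class on $T$ and
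$$k=-D\cdot C\ge1.$$
Restricting to the fibres of $\mathcal C\to T$ gives $b\ge0$. If $b=0$, the subsheaf descends to $T$ and destabilizes $V$. So $b\ge1$.

If $\Gamma$ is rational, we use the Grauert--M\"ulich argument. The subsheaf is not constant on a general fibre of $\mathcal C\to T$, so its derivative is a non-zero map $T_{\mathcal C/T}\to\OO(2C+\rho+2bh)$. On $\Gamma$, the source is the kernel of $H^0(\OO_\Gamma(D))\otimes\OO_\Gamma\to\OO_\Gamma(D)$, which is $\OO_{\PP^1}(-1)^{m-1}$. The target has degree $-2k\le-2$, a contradiction.

Now let $\Gamma$ have positive genus. The section of $V(C+bh)$ on $\mathcal C$ does not vanish on a divisor. Hence the class
$$c_2(V(C+bh))=\ell(C)[\mathrm{pt}]+b(2C+\rho)h+b^2h^2,$$
where $[\mathrm{pt}]$ is pulled back from $T$, is effective. Intersecting it with $h^{m-1}$ and with $Dh^{m-2}$, we get
\begin{equation}\label{chern}
\ell(C)\ge2bk,\qquad bD^2\ge2k.
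\end{equation}
For any class $L$ on $T$ we have $h^0(L)\le\sum_{j\ge0}h^0(\Gamma,L-jD)$. If $D\cdot L\le k$, only the terms with $j\le k/D^2\le b/2$ can be non-zero, and there are at most $b$ of them. For $L=-C-\rho$ the degrees on $\Gamma$ are at most $k$, so each term is at most $k$. For $L=K-C$ the degrees are at most $k-e(D)\le k-2$, so each term is at most $k-1$. Proposition \ref{numerical}(1) gives $\ell(C)\le b(2k-1)$, which contradicts \eqref{chern}.
\end{proof}

\subsection{Determinantal hypersurfaces}

Let $\Gamma\in|D|$ be general and let $\nu:\Gamma\to S$ be the projection. Every component of $\Gamma$ is numerically proportional to $D$, so $\pi\nu$ is finite of degree $d$. Let $\xi$ be a line bundle on $\Gamma$ such that $\xi$ and $\xi(\rho)$ have no cohomology, and put
$$\GG=\nu_*\xi\otimes\OO_S(\rho+f).$$
The next lemma adapts the classical link between line bundles and determinantal equations \cite{Bea}. We write $\VV\otimes\xi$ for the tensor product on $\Gamma\times\PP^n$.

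\begin{lemma}\label{matrix}
There is a $d\times d$ matrix $M$ of linear forms on $\PP^n$ and an exact sequence
\begin{equation}\label{presentation}
0\to\OO_S(-H)^d\xrightarrow{M}\OO_S^d\to\GG\to0.
\end{equation}
It has corank $m_i$ at $p_i$, and $R^1\pr_*(\VV\otimes\xi)$ is the cokernel of $M:\OO_{\PP^n}^d\to\OO_{\PP^n}(1)^d$.
\end{lemma}

\begin{proof}
The bundles $\pi_*\GG$ and $\pi_*(\GG(-\rho))$ have rank $d$, and their twists by $\OO(-1)$ have no cohomology. So both are trivial. The diagonal of $S\times_{\PP^1}S$ has ideal sheaf $\OO(-\rho)\boxtimes\OO(-H)$. Tensoring its ideal sequence by $\GG$ on the first factor and pushing forward to the second gives \eqref{presentation}. The fibre of $\GG$ at $p_i$ has dimension $\Gamma\cdot E_i=m_i$.

On $S\times\PP^n$ put $\mathcal W=\VV(-\rho-f)$. It is an extension of $\OO(-\rho)$ by $\OO(-2f)\boxtimes\OO(1)$. Line bundles of degree $-1$ on the rulings have no cohomology. The bundles $\OO_S(-2f)$ and $\OO_S(-\rho-H)=\OO_S(K_S+2f)$ have $h^1=1$ and no other cohomology. Therefore
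$$R^1\pr_*\mathcal W(-H)=\OO_{\PP^n},\qquad R^1\pr_*\mathcal W=\OO_{\PP^n}(1),$$
and the other direct images vanish. Multiplication by $v\in H^0(S,H)$ thus induces a linear form $\lambda(v)$, which depends linearly on $v$. Tensoring \eqref{presentation} by $\mathcal W$, we find that $R^1\pr_*(\VV\otimes\xi)=\coker\lambda(M)$.

For general $v$ we get in the same way $\coker\lambda(v)=R^1\pr_*(\mathcal W|_{H_v\times\PP^n})$. This sheaf is supported at the points $q$ for which the extension of $\OO$ by $\OO(-2)$ on $H_v\cong\PP^1$ splits. By \eqref{restriction to hyperplane}, $\lambda(v)$ is a non-zero multiple of $v$. Hence $\lambda$ is a non-zero scalar.
\end{proof}

\begin{proposition}\label{special}
For every $y\in Y$ there is a matrix $M$ as in Lemma \ref{matrix} such that $\det M\ne0$ and the divisor
$$\operatorname{div}(\det M)-\sum_{k_J>0}k_JE_J$$
on $Y$ is effective and does not contain $y$. Here the sum includes the joins of dimension zero.
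\end{proposition}

\begin{proof}
By Proposition \ref{restriction} and Theorem \ref{raynaud}, we can choose $\Gamma$ and $\xi$ as above so that $V_y|_\Gamma\otimes\xi$ has no cohomology. For each $r$, the complex $R\pr_*(\VV_r\otimes\xi)$ on $Y_r$ is locally represented by a square matrix. This matrix is generically invertible, because the families $\VV_r$ agree on a dense open set. Let $\Theta_r$ be the divisor of its determinant. Then $\Theta_{-1}=\operatorname{div}(\det M)$ and $y\notin\Theta_{n-2}$.

We have $\pr_*(\VV_r\otimes\xi)=0$, and the multiplicity of $\Theta_r$ along a prime divisor is the length of $R^1\pr_*(\VV_r\otimes\xi)$ at its generic point. The same holds for the pull-back of $\VV_r$ to $Y_{r+1}$. The restriction of $\mathcal Q_J\otimes\xi$ to a fibre $\Gamma$ has Euler characteristic $D\cdot(C_J+\rho)=-k_J$. The long exact sequence of \eqref{modification} therefore gives
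$$\Theta_{r+1}=\Theta_r-\sum_{\dim J=r+1}k_JE_J.$$
So $\Theta_{n-2}$ is the divisor in the statement.
\end{proof}

\section{Proof of Theorem \ref{resolution}, general points}\label{deformation}

Let $p=(p_1,\dots,p_s)$ be a general point of $S^s$. We now move $p$ in $(\PP^n)^s$, and show that both the matrices and the resolution follow.

\begin{lemma}\label{unobstructed}
Let $M$ be as in Lemma \ref{matrix}. Consider the scheme of pairs $(M',p')$, where $M'$ is a $d\times d$ matrix of linear forms with corank $m_i$ at $p_i'$ for all $i$. It is smooth over $(\PP^n)^s$ at $(M,p)$.
\end{lemma}

\begin{proof}
The normal space at $M(p_i)$ to the variety of matrices of corank $m_i$ is $\Hom(\ker M(p_i),\coker M(p_i))$. So it is enough to prove that
\begin{equation}\label{evaluation}
H^0(S,H)^{d^2}\to\bigoplus_i\Hom(\ker M(p_i),\coker M(p_i))
\end{equation}
is surjective. Put $\GG'=\mathcal Ext^1(\GG,\OO_S)$ and $\mathcal N=\GG\otimes\GG'$. The target of \eqref{evaluation} is $\mathcal N/\mathcal I\mathcal N$, where $\mathcal I$ is the ideal of the points $p_i$ in $S$.

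The tensor product of the resolution \eqref{presentation} with its dual is a complex
$$\OO_S(-H)^{d^2}\to\OO_S^{2d^2}\xrightarrow{\beta}\OO_S(H)^{d^2}$$
with $\coker\beta=\mathcal N$. The first map is injective and the middle homology is supported on a curve, so $H^2(\ker\beta)=0$. Hence $H^1(\operatorname{im}\beta)=0$, and $H^0(S,H)^{d^2}$ maps onto $H^0(\mathcal N)$. It remains to show that $H^1(\mathcal I\mathcal N)=0$.

Write $\GG=\nu_*\mathcal L$. By duality, $\GG'=\nu_*(\mathcal L^{-1}(K_\Gamma-\nu^*K_S))$. Multiplication is a surjection $\mathcal N\to\nu_*\OO_\Gamma(K_\Gamma-\nu^*K_S)$ whose kernel is supported at the points $p_i$. It maps $\mathcal I\mathcal N$ onto
$$\nu_*\OO_\Gamma\big(K_\Gamma-\nu^*K_S-\textstyle\sum E_i\big)=\nu_*\OO_\Gamma(K_\Gamma-K).$$
This sheaf has no $H^1$, because $K$ is negative on every component of $\Gamma$.
\end{proof}

For an open neighbourhood $U\subset(\PP^n)^s$ of $p$, let $\YY_r$ be the iterated blow-up of $\PP^n\times U$ along the strict transforms of the families of joins with $k_J>0$ and $\dim J\le r$.

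\begin{lemma}\label{family}
If $U$ is small enough, the centres of each $\YY_{r+1}\to\YY_r$ are disjoint and smooth over $U$, and their fibres are the strict transforms of the joins. The exceptional divisors have relative simple normal crossings.
\end{lemma}

\begin{proof}
We say that $J$ belongs to $\Sigma$ if $C_J$ does. Every join belongs to some set $\Sigma$ of $n+3$ indices. Define $\YY_r^\Sigma$ like $\YY_r$, using only the joins that belong to $\Sigma$. This construction depends only on the points of $\Sigma$.

By generic flatness, over a dense open subset of $(\PP^n)^\Sigma$, the $\YY_r^\Sigma$ and the strict transforms of these joins are flat, and their formation commutes with passage to the fibres. We may take this subset to be invariant under $\mathrm{PGL}_{n+1}$. It then meets $S^\Sigma$, because $n+3$ general points lie on a rational normal curve, and $S$ contains such a curve, of class $H+f$. Since $p$ is general in $S^s$, we may assume that these properties hold over $U$ for all $\Sigma$.

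We now argue by induction on $r$, adding the following assertion. For each $\Sigma$, the birational map $\YY_r^\Sigma\dashrightarrow\YY_r$ is an open immersion near the strict transforms of the joins that belong to $\Sigma$ and remain to be blown up. This is trivial for $r=-1$.

Assume it for $r$. The strict transforms in $\YY_r$ of all remaining joins are then flat over $U$, and their fibres are the strict transforms in the fibres. For $\dim J=r+1$, the fibre over $p$ is the variety $Z_J$ of Proposition \ref{blow-ups}. These varieties are smooth, disjoint and transversal to the strata. By properness the same holds over $U$, after shrinking it.

Suppose that $Z_J$ meets, at a point $y$, the strict transform of a remaining join $J'$ that belongs to $\Sigma$. Then $H^0(V_y(C_{J'}))\ne0$, by Lemma \ref{loci} and semicontinuity. So $C_{J'}-C_J$ is effective, and $J$ belongs to $\Sigma$ by Lemma \ref{comparison}. After shrinking $U$ again, the centres that do not belong to $\Sigma$ are thus disjoint from the remaining joins that do. Near the latter, the blow-ups of $\YY_r$ and $\YY_r^\Sigma$ have the same centres. This proves the added assertion for $r+1$.
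\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
Put $\YY=\YY_{n-2}$. By Lemma \ref{family} it is smooth and projective over $U$, with fibre $Y$ over $p$. Let $\mathcal D=dH-\sum_{k_J>0}k_JE_J$ on $\YY$, where the sum includes the joins of dimension zero.

By Proposition \ref{special}, there are finitely many matrices whose determinants give sections of $\mathcal D|_Y$ with no common zero. By Lemma \ref{unobstructed}, after replacing $U$ by an \'etale neighbourhood of $p$, they extend to families of matrices with corank $m_i$ at the $i$-th point. Their determinants have multiplicity at least $m_i$ at that point. By Lemma \ref{base locus lemma}, applied to a general fibre, they vanish to order at least $k_J$ along each $E_J$. So they define sections of $\mathcal D$ that extend the given ones. Since $\YY$ is proper over $U$, these sections have no common zero over a neighbourhood of $p$. Hence $\mathcal D$ is base point free on the general fibre of $\YY$.

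For a general configuration, the points with $m_i=0$ lie outside the base locus, which does not depend on them. They therefore lie on no centre. The variety $\tilde X$ is the blow-up of the fibre of $\YY$ at these points, and $\tilde D$ is the pull-back of $\mathcal D$. This proves (2). Assertion (1) follows from Proposition \ref{numerical}(3) and Lemma \ref{family}. The last sentence of the theorem follows from Lemma \ref{base locus lemma} and Bertini's theorem.
\end{proof}

\end{document}
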